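\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Decomposition of integer part correlation sequences]
{A short proof of the decomposition of integer part polynomial
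correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of A.~Koutsogiannis, correlation sequences of commuting
transformations along integer parts of real polynomials can be approximated in
uniform density by nilsequences of bounded step. Earlier proofs pass through
Walsh's mean convergence theorem or an extension of it. We give a short proof
that uses no convergence theorem for commuting transformations and no
representation of nilsequences as correlation sequences. Its core is one
orthogonal projection, iterated first with arbitrary weights and then with
nilsequence weights. The only deep input is the qualitative form of the
Host--Kra inverse theorem for bounded sequences.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article is about the \emph{integer part polynomial correlation sequences}
\begin{equation}\label{E:a}
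a(n)=\int f_0\cdot T^{[p_1(n)]}f_1\cdot\ldots\cdot T^{[p_m(n)]}f_m\,d\mu .
\end{equation}
Here $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ is a \emph{system}, meaning a
probability space with $\ell$ commuting invertible measure preserving
transformations, and $T^v=T_1^{v_1}\cdots T_\ell^{v_\ell}$ for $v\in\Z^\ell$.
The functions $f_j$ are bounded, each $p_j=(p_{1,j},\ldots,p_{\ell,j})$ is a
vector of real polynomials, and the integer part $[\cdot]$ is taken in each
coordinate. Such sequences are to be compared with the following algebraic
ones.

\begin{definition*}[\cite{BHK}]
Let $G$ be a nilpotent Lie group of step at most $k$, let $\Gamma$ be a
discrete cocompact subgroup, and put $Z=G/\Gamma$. For $F\in C(Z)$, $g\in G$
and $z\in Z$, the sequence $(F(g^nz))$ is a \emph{$k$-step nilsequence}.
\end{definition*}

Conjugating $g$ and translating $F$, one can always arrange that $z=\Gamma$.

\medskip

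Bergelson, Host and Kra \cite{BHK} showed that, for one ergodic transformation
and the iterates $n,2n,\ldots,mn$, a correlation sequence is a uniform limit of
nilsequences plus a sequence that tends to zero in uniform density. Leibman
extended this to polynomial iterates \cite{L10} and to non-ergodic systems
\cite{L15}. For commuting transformations and integer polynomials,
Frantzikinakis \cite[Theorem~1.2]{F} obtained a decomposition with an
arbitrarily small error. Koutsogiannis \cite{K} then treated all sequences
\eqref{E:a}, and it is his theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{T:main}
For all $m,d\in\N$ there is $k=k(m,d)\in\N$ with the following property. Let
$a$ be given by \eqref{E:a}, for any $\ell\in\N$, any system, any real
polynomials $p_{i,j}$ of degree at most $d$, and any functions with
$\norm{f_j}_\infty\leq1$. Then for every $\varepsilon>0$ one can write
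$a=\cN+e$, where
\begin{enumerate}[(i)]
\item $\cN$ is a $k$-step nilsequence and $\norm{\cN}_\infty\leq1$;
\item the limit
$\displaystyle\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|e(n)|^2$
exists and is at most $\varepsilon$.
\end{enumerate}
\end{theorem}

In \cite{K} the step is also allowed to depend on $\ell$. Our argument gives
the explicit step for linear iterates as well.

\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{T:linear}
In Theorem~\ref{T:main} one can take $k(m,1)=m$.
\end{theorem}

The shortest earlier route to Theorem~\ref{T:main} that we know of is that of
Koutsogiannis, Le, Moreira and Richter \cite{KLMR}, where a suspension flow
reduces the problem to integer polynomials. The work then lies in
Frantzikinakis' theorem. Besides the convergence of averages of nilsequences,
its proof uses:
\begin{enumerate}[(a)]
\item Walsh's mean convergence theorem \cite{W};
\item the uniform approximation of every nilsequence $\psi$ by correlation
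sequences, which together with (a) shows that the averages of $a\psi$ converge
(``regularity'');
\item van der Corput estimates along a PET induction (``anti-uniformity'');
\item a quantitative variant of the inverse theorem of Host and Kra, and their
decomposition theorem for regular sequences \cite[Theorems 2.16 and 2.19]{HK09}.
\end{enumerate}
The proof in \cite{K} has the same ingredients, and transfers (a) and (c)
separately from flows to integer parts. Liu \cite{Liu} has recently extended
Theorem~\ref{T:main} to generalized polynomials, also with a step independent
of $\ell$, by first extending (a). For integer polynomials the error can now be
taken to vanish in uniform density, if uniform limits of nilsequences are
allowed. This is due to Leng \cite{Leng} for linear iterates and to Andreevski
and Hern\'andez \cite{AH} in general. The proof in \cite{AH} takes the theorems
of Walsh and Frantzikinakis as input.

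\medskip

The proof below does without (a) and (b), since regularity never has to be
checked. Of (d) it keeps only the qualitative inverse theorem, a statement
about arbitrary bounded sequences. What it needs of (c) is proved in full in
Lemmas~\ref{L:PET} and~\ref{L:dual}. Apart from textbook analysis, the quoted
results are Theorems~\ref{T:avg} and~\ref{T:HK} and Weyl's equidistribution
theorem, all of which the route above also requires.

\medskip

Several of the ideas are borrowed. Splitting off weighted averages of the other
factors, in order to lower the complexity, is Walsh's idea \cite{W} (see
\cite{Au} for an infinitary version). Its formulation as an orthogonal
projection in \cite{AH} is the closest relative of our
Proposition~\ref{P:step}. PET induction is due to Bergelson \cite{Be}. The
observation that an anti-uniform sequence orthogonal to all nilsequences is
orthogonal to itself is the starting point of \cite{F}. The suspension argument
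is that of \cite{K,KLMR}, and is credited in \cite{K} to Lesigne and Wierdl.
What we add is a way to make the projection self-sufficient. We take averages
with invariant means and absorb the new variable into the Hilbert space, so that
nothing has to converge. We then run the argument twice, and the first run
supplies the hypothesis of the second.

\medskip

\noindent{\bf Notation.}
Sequences are indexed by $\Z$, and $\ell^\infty=\ell^\infty(\Z)$. The theorems
on $\N$ follow by restriction. We write $Tf=f\circ T$, $\E_{n\in I}$ for the
average over a finite set $I$, and $\cC$ for complex conjugation. Limits as
$|I|\to\infty$ are over all intervals of $\Z$, and
$$
\norm{x}_2^2=\limsup_{|I|\to\infty}\E_{n\in I}|x(n)|^2,\qquad x\in\ell^\infty .
$$
For a vector $t$ with non-negative coordinates, $|t|$ is their sum. Empty
products equal $1$.

\section{Definitions and main ideas}

\subsection{Means and orthogonality}
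A \emph{mean} on $\Z^s$ is a positive, translation invariant linear functional
$\Lambda$ on $\ell^\infty(\Z^s)$ with $\Lambda(1)=1$. We write $\Lambda_h$ to
indicate the variable. Positivity gives
$|\Lambda(x)|^2\leq\Lambda(|x|^2)\leq\norm{x}_\infty^2$. If $L$ is a mean on
$\Z$, then $L_t\Lambda_h$ is a mean on $\Z^{s+1}$.

Given intervals $I_j$ with $|I_j|\to\infty$, the limit of $\E_{n\in I_j}$ along
a non-principal ultrafilter is a mean, which we call a mean \emph{along
$(I_j)$}. On the other hand, every mean on $\Z$ satisfies
$L(x)=L_n\E_{1\leq t\leq H}\,x(n+t)$ for all $H$. These two remarks show that,
for $x\in\ell^\infty$,
\begin{equation}\label{E:means}
L(x)=0\ \text{ for every mean $L$ on $\Z$}
\quad\Longleftrightarrow\quad
\lim_{|I|\to\infty}\E_{n\in I}\,x(n)=0 .
\end{equation}

\begin{definition*}
For $x,y\in\ell^\infty$ we write $x\perp y$ if $x\bar y$ satisfies the
conditions in \eqref{E:means}, and $x\perp\cB$ if $x\perp y$ for all $y\in\cB$.
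We call $x$ \emph{null} if $x\perp x$, that is, if $\norm{x}_2=0$.
\end{definition*}

For fixed $x$, the sequences $y$ with $x\perp y$ form a uniformly closed
subspace of $\ell^\infty$ that contains the null sequences.

\subsection{Nilsequences}
Let $\cA_k$ be the set of $k$-step nilsequences and $\overline{\cA_k}$ its
closure in $\ell^\infty$ for the seminorm $\norm{\cdot}_2$. Taking products of
nilmanifolds, one sees that $\cA_k$ is an algebra, closed under conjugation.
We quote two results.

\begin{theorem}[\cite{Les,L05}]\label{T:avg}
For every nilsequence $\psi$, the limit
$\lim_{|I|\to\infty}\E_{n\in I}\,\psi(n)$ exists.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.16]{HK09}}]\label{T:HK}
Let $k\in\N$ and let $x\in\ell^\infty$ satisfy $x\perp\cA_k$. Let $I_j$ be
intervals with $|I_j|\to\infty$ such that
\begin{equation}\label{E:c}
c(h)=\lim_{j\to\infty}\E_{n\in I_j}
\prod_{\omega\in\{0,1\}^{k+1}}\cC^{|\omega|}x(n+\omega\cdot h)
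\end{equation}
exists for every $h\in\Z^{k+1}$. Then the average of $c$ over a translate of
$\{1,\ldots,H\}^{k+1}$ tends to $0$ as $H\to\infty$, uniformly in the
translate.
\end{theorem}

In the notation of \cite{HK09} the conclusion reads $\norm{x}_{U(k+1)}=0$. For
the freedom to translate the cubes in the definition of this seminorm, see
\cite[\S2.2.2]{HK09} and \cite[Theorem~1.2]{HK05}.

\subsection{Polynomial families}
Fix $m,d\in\N$. An \emph{$s$-family} is a finite set $\cP$ of polynomial maps
$p\colon\Z\times\Z^s\to\Z^{md}$ such that $p(0,h)=0$ and $p(n,h)$ has degree at
most $d$ in $n$. Degrees and leading coefficients always refer to the variable
$n$, so a leading coefficient is a vector of polynomials in $h$. The zero map
has degree $0$ and leading coefficient $0$.

If $\cP\neq\emptyset$, we choose a member $q$ of least degree, the
\emph{pivot}, and form the following $(s+1)$-family in the variables $n$ and
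$(h,t)$:
\begin{equation}\label{E:derived}
\cP'=\bigcup_{p\in\cP\setminus\{q\}}
\big\{(p-q)(n,h),\ \ (p-q)(n+t,h)-(p-q)(t,h)\big\}.
\end{equation}
Let $e_{j,i}$, $1\leq j\leq m$, $1\leq i\leq d$, be the standard basis of
$\Z^{md}$. We start from the $0$-family
$$
\cP_0=\{0,P_1,\ldots,P_m\},\qquad P_j(n)=\sum_{i=1}^d n^ie_{j,i},
$$
and put $\cP_{s+1}=\cP_s'$ as long as $\cP_s\neq\emptyset$.

\begin{lemma}\label{L:PET}
There is $k=k(m,d)\in\N$ such that $\cP_{k+1}=\emptyset$. If $d=1$, then $k=m$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the number of distinct leading coefficients among the members
of $\cP$ of degree $i$, and let $r=\deg q$. Both maps that $p$ contributes to
\eqref{E:derived} have the same leading term as $p-q$. If $\deg p>r$, this is
the leading term of $p$. If $\deg p=r$, it is the difference of the leading
terms of $p$ and $q$, unless these agree, in which case the degree drops. So in
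passing to $\cP'$ the numbers $\tau_i$ with $i>r$ do not change, while $\tau_r$
decreases by one. Hence $(\tau_d,\ldots,\tau_0)$ decreases lexicographically,
and the process ends. We have $k\geq1$ because $\cP_1\neq\emptyset$. If $d=1$,
the two maps in \eqref{E:derived} coincide, so each step lowers the cardinality
by exactly one.
\end{proof}

From now on $k$ denotes this integer.

\subsection{The spaces $V_s(\cB)$}
Fix a measure preserving action $(U^v)_{v\in\Z^{md}}$ on a probability space
$(Y,\nu)$. Let $\cB$ be either $\ell^\infty$ or $\cA_k$.

\begin{definition*}
For $0\leq s\leq k+1$, a \emph{sequence of level $s$ over $\cB$} is a sequence
\begin{equation}\label{E:level}
x(n)=\Lambda_h\Big(w_h(n)\int\prod_{p\in\cP_s}U^{p(n,h)}f_{p,h}\,d\nu\Big),
\qquad
w_h(n)=\prod_{\omega\in\{0,1\}^s\setminus\{0\}}b_\omega(n+\omega\cdot h),
\end{equation}
where $\Lambda$ is a mean on $\Z^s$, the $b_\omega$ belong to $\cB$, and the
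functions $f_{p,h}\in L^\infty(\nu)$ are uniformly bounded. We denote by
$V_s(\cB)$ the uniformly closed linear span of these sequences together with
the null sequences.
\end{definition*}

The sequences of level $0$ are the correlation sequences
\begin{equation}\label{E:zero}
\int F_0\cdot U^{P_1(n)}F_1\cdot\ldots\cdot U^{P_m(n)}F_m\,d\nu,
\qquad F_j\in L^\infty(\nu).
\end{equation}
At level $k+1$ the family is empty and the action has disappeared. What remains
are the sequences
\begin{equation}\label{E:dual}
D(n)=\Lambda_h\prod_{\omega\in\{0,1\}^{k+1}\setminus\{0\}}
b_\omega(n+\omega\cdot h),\qquad b_\omega\in\cB,
\end{equation}
which we call \emph{dual sequences over $\cB$}, by analogy with the dual
functions of Host and Kra.

\medskip

The plan is to climb from level $0$ to level $k+1$. Section~\ref{S:red} shows
that we can climb one level whenever $\cB$ detects all non-null members of
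$V_s(\cB)$. This is trivially so for $\cB=\ell^\infty$, and therefore every
level lies in the closed span of null and dual sequences. By the inverse
theorem, nilsequences detect the non-null members of that span. So we can climb
again, with $\cB=\cA_k$, and this time we arrive at integrals of nilsequences.

\section{Reduction}\label{S:red}

\begin{proposition}\label{P:step}
Let $0\leq s\leq k$. Suppose that every $x\in V_s(\cB)$ with $x\perp\cB$ is
null. Then $V_s(\cB)\subseteq V_{s+1}(\cB)$.
\end{proposition}

\begin{proof}
It is enough to show that a sequence $x$ as in \eqref{E:level} lies in
$V_{s+1}(\cB)$. On the uniformly bounded families $u=(u_h)_{h\in\Z^s}$ in
$L^\infty(\nu)$, consider the semi-inner product
$$
\langle u,u'\rangle=\Lambda_h\int u_h\,\overline{u'_h}\,d\nu .
$$
Dividing by the vectors of length zero and completing, we get a Hilbert space
$\cH$. Let $q$ be the pivot of $\cP_s$, and define a bounded sequence $(v_n)$
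in $\cH$ by
$$
(v_n)_h=w_h(n)\prod_{p\in\cP_s\setminus\{q\}}U^{(p-q)(n,h)}f_{p,h}.
$$
Composing the integrand in \eqref{E:level} with $U^{-q(n,h)}$ gives
$x(n)=\langle v_n,u\rangle$, where $u_h=\overline{f_{q,h}}$. In the same way,
$n\mapsto\langle v_n,y\rangle$ has level $s$ for every uniformly bounded family
$y$. By density, it belongs to $V_s(\cB)$ for every $y\in\cH$.

For each mean $L$ on $\Z$ and each $b\in\cB$, the Riesz representation theorem
gives a vector $g_{L,b}\in\cH$ such that
\begin{equation}\label{E:g}
\langle y,g_{L,b}\rangle=L_t\big(b(t)\langle y,v_t\rangle\big)
\qquad\text{for all }y\in\cH .
\end{equation}
Write $u=u'+u''$, with $u'$ in the closed span of all the $g_{L,b}$ and $u''$
orthogonal to it. Taking $y=u''$ in \eqref{E:g}, we see that the sequence
$(\langle v_n,u''\rangle)$ is orthogonal to $\cB$. By hypothesis it is null.
The sequence $(\langle v_n,u'\rangle)$ is a uniform limit of linear
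combinations of the sequences $(\langle v_n,g_{L,b}\rangle)$. So it remains to
check that these have level $s+1$.

For each $n$, \eqref{E:g} and the invariance of $L$ give
\begin{align*}
\langle v_n,g_{L,b}\rangle
&=L_t\big(b(n+t)\langle v_n,v_{n+t}\rangle\big)\\
&=L_t\Lambda_h\Big(w_h(n)\,b(n+t)\,\overline{w_h(n+t)}
\int\prod_{p\neq q}U^{(p-q)(n,h)}f_{p,h}\cdot
U^{(p-q)(n+t,h)}\overline{f_{p,h}}\,d\nu\Big).
\end{align*}
The weight in front of the integral has the form required in \eqref{E:level},
in the variable $(h,t)\in\Z^{s+1}$. Indeed, it has $b$ at the vertex $(0,1)$
and, for $\omega\neq0$, it has $b_\omega$ at $(\omega,0)$ and
$\overline{b_\omega}$ at $(\omega,1)$. In the integral we write
$$
U^{(p-q)(n+t,h)}\overline{f_{p,h}}
=U^{(p-q)(n+t,h)-(p-q)(t,h)}\big(U^{(p-q)(t,h)}\overline{f_{p,h}}\big)
$$
and multiply together the functions that carry the same polynomial. The
polynomials are now the members of $\cP_{s+1}$, and the functions are uniformly
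bounded and independent of $n$. Since $L_t\Lambda_h$ is a mean on $\Z^{s+1}$,
we have a sequence of level $s+1$ over $\cB$.
\end{proof}

\section{Dual sequences}

We need one fact about dual sequences for each of the two choices of $\cB$.

\begin{lemma}\label{L:dual}
If $x\in\ell^\infty$ and $x\perp\cA_k$, then $x\perp V_{k+1}(\ell^\infty)$.
\end{lemma}

\begin{proof}
The conjugate of a dual sequence is a dual sequence, so it suffices to show
that the averages of $xD$ tend to $0$ for every $D$ as in \eqref{E:dual}. We
may assume that $\norm{b_\omega}_\infty\leq1$. If the claim fails, a diagonal
argument gives intervals $I_j$, with $|I_j|\to\infty$, along which the averages
of $xD$ have a non-zero limit and all the limits \eqref{E:c} exist. Let $L$ be
a mean along $(I_j)$, so that $L(xD)\neq0$.

Let $Q=\{1,\ldots,H\}^{k+1}$. For $t\in Q$, replace $n$ by $n+|t|$ and $h$ by
$h-t$. Averaging over $t$ gives
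\begin{equation}\label{E:shift}
L(xD)=L_n\Lambda_h\,\E_{t\in Q}\ x(n+|t|)
\prod_{\omega\neq0}b_\omega\big(n+\omega\cdot h+|t|-\omega\cdot t\big).
\end{equation}
The factor with index $\omega$ does not depend on $t_i$ if $\omega_i=1$. Hence,
for fixed $n$ and $h$, the product has the form
$\beta_1(t)\cdots\beta_{k+1}(t)$, where $|\beta_i|\leq1$ and $\beta_i$ does not
depend on $t_i$. Apply the Cauchy--Schwarz inequality $k+1$ times, the $i$-th
time doubling the variable $t_i$ and discarding the copies of $\beta_i$. This
gives the standard box norm estimate
$$
\Big|\E_{t\in Q}\ x(n+|t|)\prod_{i=1}^{k+1}\beta_i(t)\Big|^{2^{k+1}}
\leq\E_{t,t'\in Q}\prod_{\omega\in\{0,1\}^{k+1}}
\cC^{|\omega|}x\big(n+|t|+\omega\cdot(t'-t)\big).
$$
Now raise \eqref{E:shift} to the power $2^{k+1}$ in absolute value, and move
the power inside $L_n\Lambda_h$ by Cauchy--Schwarz. The last estimate and the
invariance of $L$ yield
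$$
|L(xD)|^{2^{k+1}}\leq\E_{t\in Q}\,\E_{t'\in Q}\ c(t'-t).
$$
By Theorem~\ref{T:HK} the right side tends to $0$ as $H\to\infty$, a
contradiction.
\end{proof}

The second fact also follows from Leibman's theorem on integrals of
nilsequences \cite{L15}. As we only need an approximation, Maurey's random
sampling argument \cite{Pi} is enough.

\begin{lemma}\label{L:nil}
We have $V_{k+1}(\cA_k)\subseteq\overline{\cA_k}$.
\end{lemma}

\begin{proof}
The subspace $\overline{\cA_k}$ is uniformly closed and contains the null
sequences. So it suffices to treat a sequence $D$ as in \eqref{E:dual}, with
$b_\omega(n)=F_\omega(g_\omega^nz_\omega)$ defined on $k$-step nilmanifolds
$Z_\omega$ and $|F_\omega|\leq1$. Put $Z=\prod_\omega Z_\omega$,
$F=\bigotimes_\omega F_\omega$, $g=(g_\omega)_\omega$ and
$z(h)=(g_\omega^{\omega\cdot h}z_\omega)_\omega$. The functional
$\Phi\mapsto\Lambda_h\Phi(z(h))$ on $C(Z)$ is given by a probability measure
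$\rho$, and so
\begin{equation}\label{E:int}
D(n)=\Lambda_hF(g^nz(h))=\int_ZF(g^nz)\,d\rho(z).
\end{equation}
For $R\in\N$ and $\zeta\in Z^R$, consider the $k$-step nilsequence
$\psi_\zeta(n)=\frac1R\sum_{i=1}^RF(g^n\zeta_i)$. Under the product measure
$\rho^R$, the terms $F(g^n\zeta_i)$ are independent, have expectation $D(n)$,
and are bounded by $1$. Hence
\begin{equation}\label{E:var}
\int|D(n)-\psi_\zeta(n)|^2\,d\rho^R(\zeta)\leq\frac1R
\qquad\text{for every }n.
\end{equation}
For fixed $\zeta$, the sequence
$$
|D(n)-\psi_\zeta(n)|^2=\iint\big(F(g^nz)-\psi_\zeta(n)\big)
\overline{\big(F(g^nz')-\psi_\zeta(n)\big)}\,d\rho(z)\,d\rho(z')
$$
is an integral of uniformly bounded nilsequences. By Theorem~\ref{T:avg} and
dominated convergence, its averages have one and the same limit along every
sequence of intervals with lengths tending to infinity. Thus
$$
\norm{D-\psi_\zeta}_2^2
=\lim_{N\to\infty}\E_{1\leq n\leq N}|D(n)-\psi_\zeta(n)|^2 .
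$$
By dominated convergence and \eqref{E:var}, the integral of this quantity over
$\zeta$ is at most $1/R$. So $\norm{D-\psi_\zeta}_2^2\leq1/R$ for some $\zeta$,
and $R$ is arbitrary.
\end{proof}

\section{Proof of main results}

We first carry out the plan of Section~2, and then pass to integer parts.

\begin{proposition}\label{P:poly}
Every sequence of the form \eqref{E:zero} belongs to $V_{k+1}(\cA_k)$, and
hence to $\overline{\cA_k}$.
\end{proposition}

\begin{proof}
A bounded sequence orthogonal to $\ell^\infty$ is orthogonal to itself. So
Proposition~\ref{P:step} applies with $\cB=\ell^\infty$ at every level, and
$$
V_s(\cA_k)\subseteq V_s(\ell^\infty)\subseteq V_{k+1}(\ell^\infty),
\qquad 0\leq s\leq k .
$$
If $x\in V_s(\cA_k)$ and $x\perp\cA_k$, these inclusions and
Lemma~\ref{L:dual} give $x\perp x$. So Proposition~\ref{P:step} also applies
with $\cB=\cA_k$ at every level, and $V_0(\cA_k)\subseteq V_{k+1}(\cA_k)$.
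Lemma~\ref{L:nil} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:linear}]
Let $k=k(m,d)$ be as in Lemma~\ref{L:PET}, so that $k=m$ if $d=1$. Equip
$Y=X\times[0,1)^\ell$ with the product $\nu$ of $\mu$ and Lebesgue measure.
With $\{\cdot\}$ the coordinatewise fractional part, set
$$
S^t(\xi,y)=\big(T^{[y+t]}\xi,\{y+t\}\big),\qquad t\in\R^\ell .
$$
These maps preserve $\nu$ by Fubini's theorem, and $S^{t'}S^t=S^{t+t'}$ because
$[y+t]+[\{y+t\}+t']=[y+t+t']$. Write $p_j(n)=\sum_{i=0}^dn^i\alpha_{j,i}$ with
$\alpha_{j,i}\in\R^\ell$, and define an action of $\Z^{md}$ by
$U^{e_{j,i}}=S^{\alpha_{j,i}}$. Then $S^{p_j(n)}=U^{P_j(n)}S^{\alpha_{j,0}}$.
For $0<\delta<1$, take
$$
F_0=\delta^{-\ell}f_0\otimes\mathbf 1_{[0,\delta)^\ell},\qquad
F_j=S^{\alpha_{j,0}}(f_j\otimes1)\quad(1\leq j\leq m).
$$
The sequence \eqref{E:zero} becomes
$$
a_\delta(n)=\delta^{-\ell}\int_{[0,\delta)^\ell}\int_X
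f_0\cdot\prod_{j=1}^mT^{[p_j(n)+y]}f_j\,d\mu\,dy,
$$
and $a_\delta\in\overline{\cA_k}$ by Proposition~\ref{P:poly}.

Both $a$ and $a_\delta$ are bounded by $1$, and they agree at $n$ unless
$\{p_{i,j}(n)\}\geq1-\delta$ for some $i,j$. If $p_{i,j}-p_{i,j}(0)$ has
rational coefficients, then $\{p_{i,j}(n)\}$ takes finitely many values, so for
small $\delta$ this never happens. Otherwise $(p_{i,j}(n))$ is well distributed
modulo $1$, by Weyl's theorem in its uniform form \cite{La}, so the proportion
of such $n$ in an interval $I$ tends to $\delta$ as $|I|\to\infty$. Therefore
$\norm{a-a_\delta}_2^2\leq4\ell m\delta$ for all small $\delta$, and
$a\in\overline{\cA_k}$.

Choose $\psi\in\cA_k$ with $\norm{a-\psi}_2^2\leq\varepsilon$, and put
$\cN=\psi/\max(1,|\psi|)$ and $e=a-\cN$. Then $\cN$ satisfies (i). The
projection of the plane onto the closed unit disc is $1$-Lipschitz and fixes
each $a(n)$, so $|e|\leq|a-\psi|$ and $\norm{e}_2^2\leq\varepsilon$.

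Finally, for every $\phi\in\cA_k$, the upper and lower limits of
$(\E_{n\in I}|e(n)|^2)^{1/2}$ are both within $\norm{e-\phi}_2$ of
$\lim_{|I|\to\infty}(\E_{n\in I}|\phi(n)|^2)^{1/2}$, which exists by
Theorem~\ref{T:avg}. Since $e\in\overline{\cA_k}$, they are equal. This proves
(ii).
\end{proof}

\begin{remark*}
The spaces $V_s(\cB)$ are closures in the uniform norm, so
Proposition~\ref{P:poly} says more than we used. Consider the sums of a uniform
limit of nilsequences and a null sequence. Leibman proved that they form a
uniformly closed space, and that this space contains integrals of nilsequences
such as \eqref{E:int} (Lemma~2.3 and Theorem~0.5 in the arXiv version of
\cite{L15}). Quoting this in place of Lemma~\ref{L:nil} recovers the commuting
case of the theorem of Andreevski and Hern\'andez \cite{AH}, without the
theorems of Walsh and Frantzikinakis. For the sequences \eqref{E:a}, such an
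exact decomposition can fail \cite[Example~7]{KLMR}.
\end{remark*}

\end{document}
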